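\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Alg}{\mathbf{dgAlg}}
\newcommand{\Algf}{\mathbf{dgAlg}^{\mathbf{f}}}
\newcommand{\Ho}[1]{\mathrm{Ho}(#1)}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Finite-dimensional models and formality]{Uniqueness of finite-dimensional models of dg algebras and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

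\begin{abstract}
We prove that, over any field, there are infinitely many quasi-isomorphic finite-dimensional dg algebras no two of which are joined by a zigzag of quasi-isomorphisms of finite-dimensional dg algebras. This cannot happen for smooth, connective or simply connected dg algebras. In characteristic zero we also find a finite-dimensional commutative dg algebra, and a smooth projective threefold, whose formality is not realized by any zigzag of finite type. As an application we obtain Auslander resolutions of one dg category which have no common proper enlargement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A differential graded (dg) algebra over a field $\K$ is \emph{proper} if its total cohomology is finite-dimensional. Such algebras describe proper noncommutative schemes, as well as the cochains on finite complexes. They are easiest to handle when they have a \emph{finite-dimensional model}, that is, when they are quasi-isomorphic to a dg algebra of finite total dimension. Such a model has a radical and an Auslander resolution \cite{Or}, and its Maurer--Cartan equation defines a scheme of finite type.

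The existence of these models has been studied closely. Orlov characterized it in terms of exceptional collections \cite{Or}. It fails in general \cite{Ef,Or} and it holds in the connective case \cite{RS,Go}.

This paper is about uniqueness. Two models of the same dg algebra are joined by a zigzag of quasi-isomorphisms, but the usual zigzags pass through cofibrant resolutions, which are very large. Can all the terms be taken finite-dimensional? If so, a construction which makes sense only for finite-dimensional dg algebras, and respects quasi-isomorphisms between them, would automatically be independent of the model.

We show that the answer is negative, even if finiteness is imposed in a single degree. Call a dg algebra $A$ \emph{finite in degree one} if $\dim A^1<\infty$.

\begin{thmInt}\label{thm:A}
Over any field $\K$ there are finite-dimensional dg algebras $A_1,A_2,\ldots$ with the following properties.
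\begin{enumerate}
\item They are all quasi-isomorphic, and their cohomology has a basis in degrees $0,1,3,4$.
\item For $m\ne n$, no zigzag of quasi-isomorphisms between $A_m$ and $A_n$ has all its terms finite in degree one.
\end{enumerate}
If $\lambda\in\K^\times$ is not a root of unity, then $A_1$ can be taken to be the algebra
\[
\K\langle\varepsilon,u\rangle/(\varepsilon^2,\,u^2,\,\varepsilon u+\lambda u\varepsilon),\qquad|\varepsilon|=1,\quad|u|=3,
\]
with zero differential.
\end{thmInt}

Let $\Alg$ be the category of dg algebras and $\Algf$ the full subcategory of finite-dimensional ones. Write $\Ho{\Alg}$ and $\Ho{\Algf}$ for their localizations at the quasi-isomorphisms. By Theorem~\ref{thm:A}, the functor $\Ho{\Algf}\to\Ho{\Alg}$ is not full, and it identifies infinitely many isomorphism classes. One consequence is that the Auslander resolutions of the $A_n$, which all resolve the same dg category, are pairwise incompatible (Theorem~\ref{thm:res}).

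Our second result shows that the functor is fully faithful on three large classes.

\begin{thmInt}\label{thm:B}
Let $A$ and $B$ be finite-dimensional dg algebras. Assume one of the following:
\begin{enumerate}
\item[(a)] $A$ is smooth;
\item[(b)] $A$ and $B$ are connective, i.e.\ $H^{>0}(A)=H^{>0}(B)=0$;
\item[(c)] $A$ and $B$ are simply connected, i.e.\ $H^{\le1}(A)=H^{\le1}(B)=\K$.
\end{enumerate}
Then the map $\Ho{\Algf}(A,B)\to\Ho{\Alg}(A,B)$ is bijective. In particular, if $A$ and $B$ are quasi-isomorphic, there are quasi-isomorphisms $A\leftarrow C\to B$ with $C$ finite-dimensional.
\end{thmInt}

The algebras of Theorem~\ref{thm:A} violate (c) only by one class in degree $1$.

The same question arises in rational homotopy theory, where one works with commutative dg algebras and with cochains. There finiteness fails already for formality.

\begin{thmInt}\label{thm:C}
Let $\K$ have characteristic zero.
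\begin{enumerate}
\item There is a connected commutative dg algebra of dimension $24$ which is formal as a commutative dg algebra, but is not joined to its cohomology by a zigzag of quasi-isomorphisms of commutative dg algebras of finite type.
\item There is a smooth complex projective threefold $X$ with the following property. For any triangulation, no zigzag of quasi-isomorphisms with all terms finite in degree one joins the simplicial cochain algebra $C^*(X;\K)$ to a commutative dg algebra.
\end{enumerate}
\end{thmInt}

In (2) the finite-dimensional dg algebras $C^*(X;\K)$ and $H^*(X;\K)$ are quasi-isomorphic, because compact K\"ahler manifolds are formal \cite{DGMS,Sul}. So that formality theorem has no finite-dimensional refinement.

The mechanism behind Theorem~\ref{thm:A} is as follows. The bar and cobar constructions turn any formal change of coordinates on the Maurer--Cartan space into a zigzag of strict morphisms. A zigzag which is finite in degree one can only produce an \emph{algebraic} change of coordinates. We therefore encode a polynomial self-map of the line in a dg algebra, and use that formally conjugate polynomials need not be algebraically conjugate.

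\subsection*{Related work}

We know of no earlier answer to the uniqueness question, nor of a place where it is recorded as a formal problem. The papers \cite{Ef,Go,Or,RS} concern the existence of models. In the commutative setting, formality through a zigzag whose terms are finite-dimensional up to a given degree is a hypothesis in \cite[Theorem 10.11]{Su}. Theorem~\ref{thm:C}(1) shows that the untruncated form of this hypothesis is strictly stronger than formality.

Our main invariant is an algebraic version of Goldman and Millson's homotopy invariance of the Kuranishi space \cite{GM}, combined with cohomology jump loci. The formal and analytic invariance of jump loci is due to Dimca--Papadima \cite{DP} and Budur--Wang \cite{BW}. Those invariants depend only on the quasi-isomorphism class, so they cannot separate our examples. We work over algebraic power series, and we twist by two independent Maurer--Cartan elements, one on each side.

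The normal forms we use are those of Koenigs and B\"ottcher (see \cite{Mi}), and the transcendence of such conjugacies is classical (see \cite{BB}). Describing morphisms by bimodules, as we do for Theorem~\ref{thm:B}, follows Keller and To\"en \cite{Ke,To}.

\subsection*{Plan of the paper}

Section~\ref{sec:prelim} collects what we need about $A_\infty$ morphisms, power series and bimodules. Section~\ref{sec:nonunique} contains the proof of Theorem~\ref{thm:A} and the application to resolutions. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:comparison} and~\ref{sec:formality}.

\subsection*{Notation and conventions}

Dg algebras are $\ZZ$-graded, associative and, unless we say otherwise, unital. Differentials have degree $1$. \emph{Commutative} means graded commutative, and \emph{of finite type} means finite-dimensional in each degree. A \emph{zigzag} always consists of quasi-isomorphisms. A dg algebra is \emph{smooth} if it is perfect as a bimodule over itself. For a graded space $A$ we put $A[[t]]=\bigoplus_iA^i[[t]]$.

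\section{Preliminaries on dg algebras and power series}\label{sec:prelim}

The material in this section is essentially known. We include the short proofs, in the form and over the fields that we need.

\subsection{Bar and cobar constructions}\label{subsec:bar}

Let $J$ be a finite-dimensional non-unital $A_\infty$ algebra. Dualizing its bar construction gives the completed tensor algebra $\Gamma(J)$ on $(J[1])^*$, with a continuous differential without constant terms. Every such differential comes from a unique $A_\infty$ structure on $J$. An $A_\infty$ morphism $J\to J'$ is the same as a continuous dg algebra map $\Gamma(J')\to\Gamma(J)$ without constant terms. It is a quasi-isomorphism exactly when the linear part of that map is one.

We use the following rectification result; see \cite[Section 1.3]{LH} and \cite[Section 1.3]{COS}.

\begin{prop}\label{prop:rect}
The cobar construction of the bar construction is left adjoint to the inclusion of non-unital dg algebras into non-unital $A_\infty$ algebras with $A_\infty$ morphisms. The unit and the counit are quasi-isomorphisms.
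\end{prop}

Hence non-unital dg algebras which are joined by a chain of $A_\infty$ quasi-isomorphisms are also joined by a zigzag of strict ones.

\subsection{Algebraic power series}

Let $\OO\subset\K[[t_1,\dots,t_r]]$ be the henselization of $\K[t_1,\dots,t_r]$ at the origin, with maximal ideal $\m$. We need these standard facts \cite{Ra}.
\begin{itemize}
\item The elements of $\OO$ are algebraic over $\K(t_1,\dots,t_r)$.
\item The rings $\OO$, for varying $r$, are stable under substitution of elements of their maximal ideals.
\item The tuples $\varphi=(\varphi_1,\dots,\varphi_r)$ in $\m$ with invertible Jacobian at the origin form a group under composition. We call them \emph{algebraic coordinate changes}.
\item Let $R$ be $\OO$ or $\OO/\m^N$. Consider a square system of polynomial equations over $R$ whose reduction modulo $\m$ vanishes at $0$ with invertible Jacobian. Then it has a unique solution with entries in $\m R$ (Hensel's lemma).
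\end{itemize}

Two series $f,g\in t\K[[t]]$ are \emph{formally conjugate} if $\varphi\circ f=g\circ\varphi$ for some $\varphi\in t\K[[t]]$ with $\varphi'(0)\neq0$.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item If $\lambda\in\K^\times$ is not a root of unity, every $f\in\lambda t+t^2\K[[t]]$ is formally conjugate to $\lambda t$.
\item If the integer $e\ge2$ is invertible in $\K$, every $f\in t^e+t^{e+1}\K[[t]]$ is formally conjugate to $t^e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\varphi=t+\sum_{j\ge2}\varphi_jt^j$. The coefficient of $t^j$ in $\varphi\circ f-\lambda\varphi$ is $(\lambda^j-\lambda)\varphi_j$ plus an expression in the earlier coefficients. So we can solve recursively.

(2) Write $f=t^ev_0$. The map $v\mapsto(v_0\cdot(v\circ f))^{1/e}$ is a $t$-adic contraction of $1+t\K[[t]]$. If $v$ is its fixed point, then $\varphi=tv$ satisfies $\varphi\circ f=\varphi^e$.
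\end{proof}

\begin{lem}\label{lem:degree}
Let $f,g\in t\K[t]$ be nonzero polynomials. Suppose that $\varphi\circ f=g\circ\varphi$ for a nonzero $\varphi\in t\K[[t]]$ which is algebraic over $\K(t)$. Then $\deg f=\deg g$.
\end{lem}

\begin{proof}
The field $F=\K(t,\varphi)\subset\K((t))$ is finite over both $\K(t)$ and $\K(\varphi)$. The field endomorphism $\sigma\colon h\mapsto h\circ f$ of $\K((t))$ maps $F$ into itself, since $\sigma(\varphi)=g(\varphi)$. Computing the degree of $F$ over $\sigma(\K(t))=\K(f)$ in two ways gives
\[
[F:\K(t)]\cdot\deg f=[F:\sigma F]\cdot[F:\K(t)].
\]
Thus $[F:\sigma F]=\deg f$. The same computation with $\K(\varphi)$ in place of $\K(t)$ gives $[F:\sigma F]=\deg g$.
\end{proof}

\subsection{Bimodules and roofs}\label{subsec:roofs}

Let $M$ be a dg $A$-$B$-bimodule and let $m\in M^0$ be a cocycle. We call $(M,m)$ a \emph{pointed bimodule} if $B\to M$, $b\mapsto mb$, is a quasi-isomorphism. It has an associated triangular dg algebra $T(M,m)$ (compare \cite[Lemma 2.14]{Lu}). Its component of degree $i$ is $A^i\oplus B^i\oplus M^{i-1}$, and for $(a,b,\mu)$ of degree $i$
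\begin{align*}
(a,b,\mu)(a',b',\mu')&=(aa',\,bb',\,(-1)^ia\mu'+\mu b'),\\
d(a,b,\mu)&=(da,\,db,\,am-mb-d\mu).
\end{align*}
The projection $p_A\colon T(M,m)\to A$ is surjective with acyclic kernel. The same holds for the projection $p_B$ to $B$ if $a\mapsto am$ is also a quasi-isomorphism. We set
\[
[M,m]:=p_B\circ p_A^{-1}\colon A\to B.
\]
This is a morphism of $\Ho{\Alg}$. If $A$, $B$ and $M$ are finite-dimensional, it also makes sense in $\Ho{\Algf}$.

\begin{lem}\label{lem:roofs}
The following statements hold in $\Ho{\Alg}$. They hold in $\Ho{\Algf}$ when all algebras and bimodules involved are finite-dimensional.
\begin{enumerate}
\item If a quasi-isomorphism $M\to M'$ sends the class of $m$ to the class of $m'$, then $[M,m]=[M',m']$.
\item For $g\colon A'\to A$ we have $[M,m]\circ g=[g^*M,m]$. For $f\colon A\to B$ we have $[f^*B,1]=f$.
\item Any two morphisms $A\to B$ can be written as $f\circ s^{-1}$ and $g\circ s^{-1}$, with dg algebra maps $f,g\colon C\to B$ and a quasi-isomorphism $s\colon C\to A$.
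\end{enumerate}
\end{lem}

\begin{proof}
(1) A map sending $m$ to $m'$ induces a map $T(M,m)\to T(M',m')$ commuting with both projections. It remains to change $m$ by a coboundary $d\nu$. For this,
\[
(a,b,\mu)\mapsto(a,\,b,\,\mu+(-1)^{|a|}a\nu-\nu b)
\]
is an isomorphism $T(M,m)\to T(M,m+d\nu)$.

(2) Use the map $(g,\mathrm{id},\mathrm{id})\colon T(g^*M,m)\to T(M,m)$, and the section $a\mapsto(a,f(a),0)$ of $T(f^*B,1)\to A$.

(3) Let $f\colon A\to B$ be a map and $s\colon B'\to B$ a quasi-isomorphism. Let $M$ be $B$ regarded as an $A$-$B'$-bimodule. The map $(\mathrm{id},s,\mathrm{id})\colon T(M,1)\to T(f^*B,1)$ shows that $s^{-1}\circ f=[M,1]=p_{B'}\circ p_A^{-1}$. This rule moves all inverses in a composite to the right. Applied to two denominators, it also gives a common one.
\end{proof}

\begin{lem}[{cf.\ \cite[Proposition 2.5]{Or}}]\label{lem:perfect}
A perfect module over a finite-dimensional dg algebra has a finite-dimensional h-projective resolution.
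\end{lem}

\begin{proof}
The module is the image of an idempotent in $H^0(\mathrm{End}(P))$, for some finitely generated semi-free module $P$. This algebra is a quotient of the finite-dimensional algebra $Z^0(\mathrm{End}(P))$, so the idempotent lifts. The image of a lift is the required resolution.
\end{proof}

\section{Inequivalent finite-dimensional models}\label{sec:nonunique}

We first construct an invariant of zigzags which are finite in degree one. We then compute it on a family of dg algebras indexed by polynomials.

\subsection{Algebraic charts}

Let $A$ be finite in degree one and let $r=\dim H^1(A)$. Let $R$ be $\OO$ or $\OO/\m^N$, in $r$ variables. An element $a\in A^1\otimes\m R$ is \emph{Maurer--Cartan} if $da+a^2=0$. We call $a'\in A^1\otimes\m R$ a \emph{gauge transform} of $a$ if
\begin{equation}\label{eq:gauge}
a'g=ga-dg\qquad\text{for some }g\in1+A^0\otimes\m R.
\end{equation}
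After $\m$-adic completion $g$ is invertible and conjugates $d+a$ to $d+a'$. So $a'$ is Maurer--Cartan if and only if $a$ is.

\begin{definition}
A \emph{chart} of $A$ is a Maurer--Cartan element $a\in A^1\otimes\m$ whose linear part $\sum t_ja_j$ is such that the classes of the cocycles $a_j$ form a basis of $H^1(A)$.
\end{definition}

Let $\n=\tau\K[[\tau]]$ and let $a$ be a chart. For $p,q\in\n^{\oplus r}$ the formula
\[
D_{p,q}(z)=dz+a(p)\,z-(-1)^{|z|}z\,a(q)
\]
defines a differential on $A[[\tau]]$. We put
\[
\beta_a(p,q)=\dim_{\K((\tau))}H^*(A[[\tau]],D_{p,q})\otimes_{\K[[\tau]]}\K((\tau)).
\]
A gauge transformation does not change $\beta_a$, because $z\mapsto g(p)\,z\,g(q)^{-1}$ is an isomorphism between the corresponding complexes.

Choose decompositions $A^i=dA^{i-1}\oplus H^i\oplus L^i$, where the first two summands span the cocycles. Let $\pi$ be the projection onto $\bigoplus H^i$. Let $h$ be the inverse of $d\colon L^{i-1}\to dA^{i-1}$, extended by zero on $H^i\oplus L^i$. Then $\mathrm{id}=\pi+dh+hd$. Fix a basis $\xi_1,\dots,\xi_r$ of $H^1$. Since $A^1$ is finite-dimensional, Hensel's lemma gives a unique $\kappa=\kappa_A\in A^1\otimes\m$ with
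\begin{equation}\label{eq:kur}
\kappa=\sum t_j\xi_j-h(\kappa^2).
\end{equation}

\begin{lem}\label{lem:kur}
Every Maurer--Cartan element $a\in A^1\otimes\m R$ has a gauge transform of the form $\kappa(\varphi)$, with $\varphi_1,\dots,\varphi_r\in\m R$. If $a$ is a chart, then $\varphi$ is an algebraic coordinate change and $\kappa$ is a chart.
\end{lem}

\begin{proof}
We look for $g=1+c$ and $a'$ as in \eqref{eq:gauge}, with $c\in L^0\otimes\m R$ and $a'\in(H^1\oplus L^1)\otimes\m R$. The equation reads
\[
a'+dc+a'c-ca-a=0.
\]
It is a polynomial system with values in $A^1$. Its Jacobian at the origin, modulo $\m$, is the isomorphism $(c,a')\mapsto dc+a'$. Hence it has a solution.

Write $\pi a'=\sum\varphi_j\xi_j$. As $a'$ is Maurer--Cartan and $ha'=0$, we have
\[
a'=\pi a'+hda'=\sum\varphi_j\xi_j-h(a'^2).
\]
By the uniqueness in Hensel's lemma, $a'=\kappa(\varphi)$.

We also have $\pi a'\equiv\pi a$ modulo $\m^2$. So if $a$ is a chart, $\varphi$ has invertible Jacobian. Substituting $\varphi^{-1}$ then shows that $\kappa$ is Maurer--Cartan.
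\end{proof}

\begin{lem}\label{lem:transfer}
Let $f\colon A\to B$ be a quasi-isomorphism of dg algebras which are finite in degree one.
\begin{enumerate}
\item If $a$ is a chart of $A$, then $f(a)$ is a chart of $B$ and $\beta_{f(a)}=\beta_a$.
\item If $B$ has a chart, then so does $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $f(a)$ is a chart, and $f$ induces a map of the twisted complexes. Its cone is degreewise $\tau$-adically complete and torsion-free, and it is acyclic modulo $\tau$. Hence it is acyclic.

(2) Let $\kappa=\kappa_A$ and $F=d\kappa+\kappa^2$. We show by induction that $F$ vanishes modulo $\m^N$ for all $N\ge1$. The case $N=1$ is clear. Assume the claim for $N$, and let $F_N$ be the part of $F$ of order $N$. The identity $dF=F\kappa-\kappa F$ shows that the coefficients of $F_N$ are cocycles.

Modulo $\m^N$ the element $f(\kappa)$ is Maurer--Cartan, so it has a gauge transform $\kappa_B(\varphi)$. By Lemma~\ref{lem:kur}, $\kappa_B$ is Maurer--Cartan. Lifting $\varphi$ and the gauge element to power series, we obtain a Maurer--Cartan element $b\in B^1[[t_1,\dots,t_r]]$ congruent to $f(\kappa)$ modulo $\m^N$. Then
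\[
f(F)\equiv d(f(\kappa)-b)\pmod{\m^{N+1}}.
\]
Since $H^2(f)$ is injective, the coefficients of $F_N$ are coboundaries. But \eqref{eq:kur} gives $F=(\mathrm{id}-dh)(\kappa^2)$, whose coefficients lie in $H^2\oplus L^2$. Therefore $F_N=0$.
\end{proof}

\begin{prop}\label{prop:invariant}
Suppose that $A$ and $B$ are joined by a zigzag all of whose terms are finite in degree one. Let $a$ and $b$ be charts of $A$ and $B$. Then there is an algebraic coordinate change $\varphi$ such that
\[
\beta_a(p,q)=\beta_b(\varphi(p),\varphi(q))\qquad\text{for all }p,q\in\n^{\oplus r}.
\]
\end{prop}

\begin{proof}
The conclusion defines an equivalence relation on charts. By Lemma~\ref{lem:transfer}, every term of the zigzag has a chart, and adjacent terms have equivalent charts. By Lemma~\ref{lem:kur}, all charts of a given term are equivalent to its chart $\kappa$.
\end{proof}

\subsection{The dg algebra of a polynomial}

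Let $f=c_1t+\dots+c_nt^n$ be a polynomial of degree $n\ge1$. We define $A_f=\K1\oplus J_f$, where $J_f$ has the basis
\[
\varepsilon\ \text{ in degree }1,\qquad u_0,\dots,u_{n-1}\ \text{ in degree }3,\qquad w_0,\dots,w_{n-1}\ \text{ in degree }4.
\]
With the convention $w_n=0$, we set
\[
du_i=-w_i\quad(i\ge1),\qquad\varepsilon u_i=c_{i+1}w_0+w_{i+1}\quad(i\ge0),\qquad u_0\varepsilon=-w_0.
\]
All other differentials and products of basis elements of $J_f$ are zero. Every differential or product in $J_f$ is a combination of the $w_i$, which are closed and annihilate $J_f$. So $A_f$ is a dg algebra. Its cohomology has the basis $1,\varepsilon,u_0,w_0$.

\begin{prop}\label{prop:qis}
If $f$ and $g$ are formally conjugate, then $A_f$ and $A_g$ are quasi-isomorphic.
\end{prop}

\begin{proof}
Let $x,U_i,W_i$ be the generators of $\Gamma(J_f)$ dual to $\varepsilon,u_i,w_i$. They have degrees $0,-2,-3$. As $\varepsilon$ and the $u_i$ are all odd, all the structure maps acquire the same sign in the bar construction, and we absorb it into the $W_i$. Then $dx=dU_i=0$ and
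\[
dW_0=\sum_{i=0}^{n-1}c_{i+1}xU_i-U_0x,\qquad dW_i=xU_{i-1}-U_i\quad(i\ge1).
\]
Let $\Gamma_f$ be the completed tensor algebra on $x,U,W$, of the same degrees, with
\[
dx=dU=0,\qquad dW=f(x)U-Ux.
\]
The assignment $x\mapsto x$, $U_i\mapsto x^iU$, $W_0\mapsto W$ and $W_i\mapsto0$ for $i\ge1$ defines a dg algebra map $\Gamma(J_f)\to\Gamma_f$. Its linear part is a quasi-isomorphism.

Now let $\varphi=\sum_{j\ge1}\varphi_jt^j$ satisfy $\varphi_1\ne0$ and $\varphi\circ f=g\circ\varphi$. Define $\Gamma_g\to\Gamma_f$ by
\[
x\mapsto\varphi(x),\qquad U\mapsto U,\qquad W\mapsto\sum_{j\ge1}\varphi_j\sum_{i=0}^{j-1}f(x)^i\,W\,x^{j-1-i}.
\]
The differential of the last expression telescopes to
\[
\varphi(f(x))U-U\varphi(x)=g(\varphi(x))U-U\varphi(x),
\]
which is the image of $dW$. So we have a dg algebra map, and its linear part is invertible.

By Section~\ref{subsec:bar}, $J_f$ and $J_g$ are joined by $A_\infty$ quasi-isomorphisms. Apply Proposition~\ref{prop:rect} and adjoin units.
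\end{proof}

\begin{prop}\label{prop:deg}
Assume $f\ne t$. If $A_f$ and $A_g$ are joined by a zigzag all of whose terms are finite in degree one, then $\deg f=\deg g$.
\end{prop}

\begin{proof}
The element $t\varepsilon$ is a chart of $A_f$. For $p,q\in\n$ the differential $D=D_{p,q}$ vanishes on $\varepsilon$ and the $w_i$, and
\begin{gather*}
D(1)=(p-q)\varepsilon,\qquad D(u_0)=(c_1p-q)w_0+pw_1,\\
D(u_i)=-w_i+c_{i+1}pw_0+pw_{i+1}\quad(i\ge1).
\end{gather*}
Work over $\K((\tau))$. Modulo the elements $D(u_i)$ with $i\ge1$ we can eliminate $w_{n-1},\dots,w_1$, and $D(u_0)$ becomes $(f(p)-q)w_0$. Thus degrees $3$ and $4$ together contribute $2$ to $\beta_{t\varepsilon}(p,q)$ if $q=f(p)$, and $0$ otherwise. Degrees $0$ and $1$ contribute $2$ if $q=p$, and $0$ otherwise. So
\[
\beta_{t\varepsilon}(p,q)\ne0\quad\Longleftrightarrow\quad q=p\ \text{ or }\ q=f(p).
\]
The same holds for $g$.

Take $\varphi$ as in Proposition~\ref{prop:invariant}, and put $p=\tau$ and $q=f(\tau)$. Since $p\neq q$, we have $\varphi(p)\ne\varphi(q)$. Hence $\varphi(f(\tau))=g(\varphi(\tau))$, and Lemma~\ref{lem:degree} applies.
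\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Choose $e\in\{2,3\}$ invertible in $\K$, and put $f_n=t^e+t^{e+n}$ and $A_n=A_{f_n}$. The $f_n$ are formally conjugate by Lemma~\ref{lem:formal}(2), so (1) follows from Proposition~\ref{prop:qis}. Their degrees are distinct, so (2) follows from Proposition~\ref{prop:deg}.

If $\lambda\in\K^\times$ is not a root of unity, take instead $f_1=\lambda t$ and $f_n=\lambda t+t^n$ for $n\ge2$, and use Lemma~\ref{lem:formal}(1). The algebra $A_{\lambda t}$ is the one displayed in the statement.\qed

\subsection{Auslander resolutions}

The radical $J$ of $A_n$ is a nilpotent dg ideal with quotient $\K$. The \emph{Auslander dg algebra} $\widetilde A_n$ is the dg algebra of endomorphisms of $\bigoplus_iA_n/J^i$, where $i$ runs from $1$ to the index of nilpotency of $J$. It is finite-dimensional, and it is smooth by \cite[Theorem 2.19]{Or}. The last summand gives a closed idempotent $e_n$ with $e_n\widetilde A_ne_n=A_n$. We get a fully faithful functor
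\[
\Perf(A_n)\to\Perf(\widetilde A_n),\qquad A_n\mapsto e_n\widetilde A_n.
\]
These are smooth and proper categorical resolutions of one and the same dg category. No identification of the resolved categories makes two of them compatible.

\begin{thm}\label{thm:res}
Let $m\ne n$. There is no proper dg category $\mathbf D$ with fully faithful quasi-functors
\[
F_m\colon\Perf(\widetilde A_m)\to\mathbf D,\qquad F_n\colon\Perf(\widetilde A_n)\to\mathbf D
\]
under which $\Perf(A_m)$ and $\Perf(A_n)$ have the same essential image.
\end{thm}

\begin{proof}
Suppose there is one. Then $A_m$ corresponds to an object $Y\in\Perf(A_n)$ with $\mathrm{End}(Y)=\K$ and no self-extensions of negative degree.

The algebra $A_n$ is non-negatively graded with $A_n^0=\K$. For such algebras, $\Perf(A_n)$ has a bounded t-structure whose heart has finite length and has $A_n$ as its only simple object \cite{Sch}. Let $i\le j$ be the lowest and highest degrees in which $Y$ has cohomology for this t-structure. Choose a simple quotient of $H^j(Y)$ and a simple subobject of $H^i(Y)$. They give a composite
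\[
Y\to A_n[-j]\to Y[i-j]
\]
which is nonzero on $H^j$. Hence $i=j$, the composite is invertible, and $Y\cong A_n[-j]$. After composing $F_n$ with a shift, we may assume $F_m(e_m\widetilde A_m)\cong F_n(e_n\widetilde A_n)$.

The complex of morphisms from $F_n(\widetilde A_n)$ to $F_m(\widetilde A_m)$ defines an object $N$ of the derived category of $S=\widetilde A_m^{\op}\otimes\widetilde A_n$. It has finite-dimensional cohomology because $\mathbf D$ is proper. As $S$ is smooth, $N$ lies in the thick subcategory generated by $N\otimes_\K S$, so it is perfect. By Lemma~\ref{lem:perfect} we may take $N$ finite-dimensional.

Now $M=e_mNe_n$ is a finite-dimensional $A_m$-$A_n$-bimodule. It computes the morphisms from $F_n(e_n\widetilde A_n)$ to $F_m(e_m\widetilde A_m)$. Let $\mu\in M^0$ be a cocycle representing an isomorphism. Then both projections $A_m\leftarrow T(M,\mu)\to A_n$ are quasi-isomorphisms. This contradicts Theorem~\ref{thm:A}.
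\end{proof}

\section{Comparison of the localizations}\label{sec:comparison}

By Lemma~\ref{lem:roofs}, Theorem~\ref{thm:B} comes down to finding finite-dimensional models for bimodules and for isomorphisms between them.

\subsection{Finite-dimensional bimodules}

Call a pair $(A,B)$ of finite-dimensional dg algebras \emph{good} if $A$ is smooth, or $A^{>0}=B^{>0}=0$, or $A^{\le1}=B^{\le1}=\K$.

\begin{lem}\label{lem:bimod}
Let $(A,B)$ be good and let $(M,m)$ be a pointed bimodule. There is an h-projective resolution $P\to M$ with the following property. Given finitely many maps from $P$ to finite-dimensional bimodules, they all vanish on some acyclic dg subbimodule $K\subset P$ of finite codimension.
\end{lem}

\begin{proof}
Put $S=A^{\op}\otimes B$. If $A$ is smooth, then $M$ lies in the thick subcategory generated by $A\otimes_\K M\simeq A\otimes_\K B$. So it is perfect over $S$, and by Lemma~\ref{lem:perfect} we can take $P$ finite-dimensional and $K=0$.

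In the other two cases we build a semi-free resolution step by step. At each step the cone of the map to $M$ has finite-dimensional cohomology. We attach free generators killing a basis of one of its cohomology groups.

If $S^{>0}=0$, we kill the highest group. This strictly lowers the highest degree of the cohomology of the cone. So $P$ is bounded above and of finite type. The smart truncation $K=\tau_{\le-N}P$ is a dg submodule, and it has the required properties for $N\gg0$.

If $S^{\le1}=\K$, we kill the lowest group. Since $H^{\le1}(S)=\K$, this strictly raises the lowest degree of the cohomology of the cone. So $P$ is bounded below and of finite type. For $N\gg0$ we take $K=L\oplus P^{>N}$, where $L\subset P^N$ is a complement to the cocycles.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

A connective dg algebra $A$ contains the quasi-isomorphic subalgebra $\tau_{\le0}A$. A simply connected one contains the quasi-isomorphic subalgebra $\K\oplus L\oplus A^{\ge3}$, where $L\subset A^2$ is a complement to $dA^1$. So we may assume that $(A,B)$ is good.

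For any dg algebra $C$, let $\Pi(C)$ denote the collection of pointed $C$-$B$-bimodules, up to isomorphisms in the derived category which preserve the class of the marked cocycle. Restriction of scalars makes $\Pi$ a contravariant functor. It sends quasi-isomorphisms to bijections, because they induce equivalences of derived categories of bimodules. Hence $\Pi$ descends to $\Ho{\Alg}$.

We first prove surjectivity. Write a morphism of $\Ho{\Alg}$ as $f\circ s^{-1}$, with $f\colon C\to B$ and a quasi-isomorphism $s\colon C\to A$. Choose $(M,m)\in\Pi(A)$ which restricts to $(f^*B,1)\in\Pi(C)$. By Lemma~\ref{lem:roofs}, $[M,m]=f\circ s^{-1}$. Take $P$ and $K$ as in Lemma~\ref{lem:bimod}, and transport the class of $m$ to that of a cocycle $m'\in P/K$. Then $[P/K,m']$ is a morphism of $\Ho{\Algf}$ with image $f\circ s^{-1}$.

For injectivity, take two morphisms $A\to B$ of $\Ho{\Algf}$ with the same image. By Lemma~\ref{lem:roofs}(3) they are $f\circ s^{-1}$ and $g\circ s^{-1}$, with $s\colon C\to A$ and $C$ finite-dimensional. Smoothness is invariant under quasi-isomorphism. So, after replacing $C$ by a subalgebra as above if necessary, the pair $(C,B)$ is good.

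Since $f=g$ in $\Ho{\Alg}$, we have $(f^*B,1)=(g^*B,1)$ in $\Pi(C)$. Let $P$ be the resolution of $f^*B$ given by Lemma~\ref{lem:bimod}. There are quasi-isomorphisms $f^*B\leftarrow P\to g^*B$, and a cocycle of $P$ whose class maps to the class of $1$ on both sides. Both maps factor through a finite-dimensional quotient $P/K$ with $K$ acyclic. If $m'$ is the image of the cocycle, Lemma~\ref{lem:roofs} gives
\[
f=[f^*B,1]=[P/K,m']=[g^*B,1]=g\qquad\text{in }\Ho{\Algf}.
\]
The last assertion of the theorem follows from surjectivity and Lemma~\ref{lem:roofs}(3).\qed

\section{Formality without finite zigzags}\label{sec:formality}

In this section $\K$ has characteristic zero. The two parts of Theorem~\ref{thm:C} use different obstructions. Along a commutative zigzag the charts can be chosen linear, so the first part relies on products in twisted cohomology. The second part is an application of Proposition~\ref{prop:invariant}.

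\subsection{Twisted cohomology of commutative dg algebras}

Let $B$ be a commutative dg algebra of finite type, and choose a linear section $\xi\colon H^1(B)\to Z^1(B)$. For $v\in H^1(B)$ put
\[
\HH_v(B)=H^*\bigl(B\otimes\K(\tau),\,d+\tau\xi(v)\bigr).
\]
Multiplication gives products $\HH_v\otimes\HH_{v'}\to\HH_{v+v'}$. For $c\in\K^\times$, the substitution $\tau\mapsto c\tau$ gives a semilinear map $\rho_c\colon\HH_v\to\HH_{cv}$.

\begin{lem}\label{lem:twisted}
A zigzag of commutative dg algebras of finite type between $B$ and $B'$ induces a linear isomorphism $\iota\colon H^1(B)\to H^1(B')$ and graded $\K(\tau)$-linear isomorphisms $\HH_v(B)\cong\HH_{\iota v}(B')$. They are compatible with the products and with the maps $\rho_c$.
\end{lem}

\begin{proof}
We first change the section. The finite-dimensional commutative algebra $B^0$ is the sum of its nilradical and a separable subalgebra, and $d$ vanishes on the latter. So any other section is $\xi+d\eta$, for a linear map $\eta$ from $H^1(B)$ to the nilradical. Multiplication by the polynomials $\exp(-\tau\eta(v))$ gives compatible isomorphisms.

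Now let $f\colon B\to B'$ be a quasi-isomorphism, and use on $B'$ the section induced by $f\circ\xi$. Form the twisted complexes over $\K[\tau]_{(\tau)}$. The cone of $f$ consists of finitely generated free modules and is acyclic modulo $\tau$. It is acyclic by Nakayama's lemma, and it remains so over $\K(\tau)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(1)}

Let $\Lambda$ be the exterior algebra on $x,y$ of degree $1$. Put $\omega=xy$ and $\ell_i=y+ix$ for $i=1,2,3$. Throughout, $(i,j)$ runs over the three pairs $(1,2)$, $(2,3)$, $(3,1)$.

\smallskip\noindent\emph{Step 1: a family of commutative dg algebras.}
Let $P_i$ be the free $\Lambda$-module on generators $p_{i,n}$ $(n\ge0)$ of degree $4$, with $dp_{i,0}=0$ and $dp_{i,n}=-\ell_ip_{i,n-1}$. The series $p_i(\sigma)=\sum_n\sigma^np_{i,n}$ satisfies $dp_i(\sigma)=-\sigma\ell_ip_i(\sigma)$. Let $Q=\Lambda[[\theta]]z$, with $|z|=6$ and $|\theta|=0$, and with differential given by left multiplication by $\theta x$.

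Evaluation on $p_i(\sigma)\otimes p_j(\sigma')$ identifies the complex $\mathrm{Hom}_\Lambda(P_i\otimes_\Lambda P_j,Q)$ with a shift of $\Lambda[[\sigma,\sigma',\theta]]z$. The differential becomes multiplication by
\[
\sigma\ell_i+\sigma'\ell_j+\theta x=(\sigma+\sigma')\,y+(i\sigma+j\sigma'+\theta)\,x.
\]
The maps of degree $0$ are the elements $\Phi_{ij}\,\omega z$ with $\Phi_{ij}\in\K[[\sigma,\sigma',\theta]]$, and they are all closed. Two of them are homotopic exactly when they have the same restriction
\begin{equation}\label{eq:restr}
\Phi_{ij}\bigl(\tau,-\tau,(j-i)\tau\bigr)\in\K[[\tau]].
\end{equation}

A triple $\Phi=(\Phi_{12},\Phi_{23},\Phi_{31})$ defines a commutative dg $\Lambda$-algebra
\[
C(\Phi)=\Lambda\oplus P_1\oplus P_2\oplus P_3\oplus Q,\qquad p_i(\sigma)\,p_j(\sigma')=\Phi_{ij}\,\omega z,
\]
in which $P_iP_i=P_iQ=QQ=0$. Its quasi-isomorphism class depends only on the restrictions \eqref{eq:restr}. Indeed, a triple of homotopies defines a similar algebra in which $Q$ is replaced by its path object in dg $\Lambda$-modules, and the two end point maps are quasi-isomorphisms of commutative dg algebras.

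For invertible power series $g_1,g_2,g_3,l$ in one variable, the rule $p_i(\sigma)\mapsto g_i(\sigma)p_i(\sigma)$ defines an automorphism of $P_i$, and multiplication by $l(\theta)$ defines one of $Q$. Therefore
\begin{equation}\label{eq:rescale}
C(1,1,1)\cong C(\Phi)\qquad\text{for }\Phi_{ij}=g_i(\sigma)\,g_j(\sigma')\,l(\theta).
\end{equation}

\smallskip\noindent\emph{Step 2: the algebra $A$.}
In $C(1+\sigma^3,1,1)$ replace $Q$ by its quasi-isomorphic submodule $\K xz\oplus\K\omega z$. Then divide by the dg $\Lambda$-submodule generated by the $p_{1,n}$ with $n\ge4$ and the $p_{2,n},p_{3,n}$ with $n\ge1$. This submodule is acyclic. It is an ideal, since it annihilates each $P_i$.

The result is a connected commutative dg algebra $A$ of dimension $4+14+2+2+2=24$, quasi-isomorphic to $C(1+\sigma^3,1,1)$. Its cohomology is
\[
H=\Lambda\oplus\bigoplus_{i=1}^3(\Lambda/\ell_i\Lambda)\,p_{i,0}\oplus\K xz\oplus\K\omega z,\qquad p_{i,0}\,p_{j,0}=\omega z.
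\]
The algebra $H$ is obtained from $C(1,1,1)$ by the same procedure, using all the $p_{i,n}$ with $n\ge1$. So $H$ is quasi-isomorphic to $C(1,1,1)$.

\smallskip\noindent\emph{Step 3: $A$ is formal.}
Put $F_{12}=1+\tau^3$ and $F_{23}=F_{31}=1$. By \eqref{eq:restr} and \eqref{eq:rescale} it suffices to solve
\[
g_i(\tau)\,g_j(-\tau)\,l((j-i)\tau)=F_{ij}(\tau)
\]
in $1+\tau\K[[\tau]]$. Take logarithms. Let $\gamma_i,\delta,f_n$ be the coefficients of $\tau^n$ in $\log g_i$, $\log l$ and $\log(1+\tau^3)$. The equations become
\begin{gather*}
\gamma_1+(-1)^n\gamma_2+\delta=f_n,\qquad\gamma_2+(-1)^n\gamma_3+\delta=0,\\
\gamma_3+(-1)^n\gamma_1+(-2)^n\delta=0.
\end{gather*}
For even $n$ they can be solved with $\delta=0$. For odd $n$ they can be solved as soon as their sum $(2-2^n)\delta=f_n$ can. This is possible for $n\ge3$, and also for $n=1$ because $f_1=0$.

\smallskip\noindent\emph{Step 4: there is no zigzag of finite type.}
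Let $v\in\K x\oplus\K y$ be nonzero. Directly from the definitions, $\HH^4_v(A)$ vanishes unless $v=c\ell_i$ for some $i$ and some $c\in\K^\times$. In that case it has a basis consisting of one element $e_v$, where
\[
e_{c\ell_1}=\sum_{n=0}^3(c\tau)^np_{1,n},\qquad e_{c\ell_2}=p_{2,0},\qquad e_{c\ell_3}=p_{3,0}.
\]
The space $\HH^8_v(A)$ vanishes unless $v\in\K x$, and then it has the basis $\omega z$. We have
\[
e_{\ell_i}\,e_{-\ell_j}=F_{ij}(\tau)\,\omega z\qquad\text{in }\HH^8_{(i-j)x}(A).
\]
The same description holds for $H$, with the constant generators $p_{i,0}$ and with all $F_{ij}$ replaced by $1$.

Suppose that $H$ and $A$ are joined by a zigzag as in Lemma~\ref{lem:twisted}. Then $\iota$ preserves the line $\K x$ and permutes the lines $\K\ell_i$. The generators for $H$ are preserved by the maps $\rho_c$. So their images have the form
\[
g_i(c\tau)\,e_{c\ell_i}\in\HH^4_{c\ell_i}(A),\qquad l(c\tau)\,\omega z\in\HH^8_{cx}(A),
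\]
for some nonzero \emph{rational} functions $g_i$ and $l$. Compatibility with products gives
\[
g_i(\tau)\,g_j(-\tau)\,F_{ij}(\tau)=l((i-j)\tau).
\]
Multiply these three equations, and divide the result by its image under $\tau\mapsto-\tau$. With $m(\tau)=l(\tau)/l(-\tau)$ we obtain
\[
\frac{1+\tau^3}{1-\tau^3}=\frac{m(2\tau)}{m(\tau)^2}.
\]
For $n\in\ZZ$ let $o_n$ be the order of $m$ at $\tau=2^n$. Then $o_{n+1}=2o_n$ for $n\ne0$, and $o_1=2o_0-1$. Since $m$ is rational, $o_n=0$ for $|n|\gg0$. The first relation then forces $o_0=o_1=0$, which contradicts the second.\qed

\subsection{Proof of Theorem~\ref{thm:C}(2)}

Let $E$ be a complex elliptic curve. In $E\times E$ consider $E_1=E\times\{0\}$, $E_2=\{0\}\times E$ and the diagonal $E_3$. In six distinct fibres of $E\times E\times\mathbb P^1\to\mathbb P^1$ place one copy of $E_1$, two copies of $E_2$ and three copies of $E_3$. Let $X$ be the blow-up along these six disjoint curves.

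Put $P=\mathrm{Hom}(H_1(E,\ZZ),1+\n)\cong(1+\n)\times(1+\n)$. Then
\[
G:=\mathrm{Hom}(\pi_1(X),1+\n)=P\times P,
\]
which we identify with the set $\n^{\oplus4}$ by subtracting $1$ in each coordinate. The characters which are trivial on $E_i$ form the subgroups
\[
G_1=1\times P,\qquad G_2=P\times1,\qquad G_3=\{(p,p^{-1}):p\in P\}.
\]
Any two of them intersect trivially.

Each $g\in G$ defines a rank one local system over $\K((\tau))$. Let $b(g)$ be the total dimension of its cohomology on $X$. By the blow-up formula, $b(g)$ is the sum of the corresponding dimensions for $E\times E\times\mathbb P^1$ and for the six curves. A nontrivial rank one local system on a torus has no cohomology. Hence
\begin{equation}\label{eq:betti}
b(1)=56,\qquad b(g)=4i\ \text{ for }g\in G_i\setminus\{1\},\qquad b(g)=0\ \text{ otherwise}.
\end{equation}

Fix a triangulation of $X$ and an order on its vertices, and let $A=C^*(X;\K)$ with the Alexander--Whitney product. Choose integral $1$-cocycles $c_1,\dots,c_4$ representing the basis of $H^1(X,\ZZ)$ which gives our coordinates on $G$. Define $a\in A^1\otimes\m$ on each edge $e$ by
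\[
1+a(e)=\prod_{j=1}^4(1+t_j)^{c_j(e)}.
\]
The Maurer--Cartan equation says exactly that $1+a$ is a multiplicative cocycle, so $a$ is a chart. Write $\chi_g$ for the value of $1+a$ at $g\in G$. For an $n$-cochain $z$ and a simplex $(0,\dots,n+1)$ we have
\begin{multline*}
(D_{g,h}z)(0,\dots,n+1)=\chi_g(0,1)\,z(1,\dots,n+1)\\
+\sum_{i=1}^n(-1)^iz(0,\dots,\hat\imath,\dots,n+1)+(-1)^{n+1}z(0,\dots,n)\,\chi_h(n,n+1).
\end{multline*}
The substitution $z(0,\dots,n)=\chi_h(0,n)\,z'(0,\dots,n)$, with $\chi_h(0,0)=1$, turns this into the coboundary with local coefficients given by $\chi_g\chi_h^{-1}$. Therefore $\beta_a(g,h)=b(gh^{-1})$.

Suppose now that a zigzag with all terms finite in degree one joins $A$ to a commutative dg algebra $B$. If the cocycles $\xi_j$ represent a basis of $H^1(B)$, then $\sum t_j\xi_j$ is a chart of $B$. For this chart $D_{p,q}$ depends only on $p-q$. By Proposition~\ref{prop:invariant} there are an algebraic coordinate change $\varphi\colon G\to\n^{\oplus4}$ and a function $\gamma$ such that
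\[
b(gh^{-1})=\gamma\bigl(\varphi(g)-\varphi(h)\bigr).
\]
The map $\varphi$ is bijective and $\varphi(1)=0$. Let $V_i$ be the set on which $\gamma$ takes the value $4i$ or $56$. By \eqref{eq:betti},
\[
gh^{-1}\in G_i\quad\Longleftrightarrow\quad\varphi(g)-\varphi(h)\in V_i.
\]
It follows that $V_i=\varphi(G_i)$, that $V_i$ is an additive subgroup, and that $V_i\cap V_j=0$ for $i\ne j$.

We finish with the classical argument which recovers a group law from a $3$-web. Let $g\in G_i$ and $h\in G_j$, with $i\ne j$. The element $\varphi(gh)-\varphi(g)-\varphi(h)$ lies in both $V_i$ and $V_j$, so
\[
\varphi(gh)=\varphi(g)+\varphi(h).
\]
In particular $\varphi(p,q)=\varphi(p,1)+\varphi(1,q)$ for all $p,q\in P$. Taking $g=(p,p^{-1})$ and $h=(p,1)$, we deduce that $\varphi(p^2,1)=2\varphi(p,1)$.

Choose $p=(1+\tau,1)\in P$. Since $\varphi$ has invertible Jacobian, some coordinate $\psi(\tau)$ of $\varphi(p,1)$ is nonzero. It is algebraic over $\K(\tau)$, and it satisfies
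\[
\psi(2\tau+\tau^2)=2\psi(\tau).
\]
This contradicts Lemma~\ref{lem:degree}.\qed

\end{document}
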